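\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\hF}{{\widehat{F}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Inverse limit slender groups by infinite descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conner, Herfort, Kent and Pave\v{s}i\'{c} proved that inverse limit slenderness is detected by one test
group and is inherited by subgroups, extensions, direct sums and free products. We give a short proof of
their theorem which assumes only the normal form for free products. Direct sums and free products are both
handled by one lemma on infinite descent in a complete metric space. The lemma also yields a half-page proof
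of Slutsky's automatic continuity theorem, on which the original argument depends.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the theorem and the known ways of proving it, and then explain what is simplified here.

\subsection{Prior work}

Specker \cite{Specker} showed that a homomorphism $\ZZ^\NN\to\ZZ$ depends on only finitely many coordinates.
Higman \cite{Higman} found a non-commutative analogue, in which the target is a free group and the domain is
the inverse limit $\hF$ of the free groups $F_1\leftarrow F_2\leftarrow\cdots$. Dudley \cite{Dudley} treated
all completely metrizable domains, and all targets with a length function that grows suitably under powers.
The arguments of Higman and Dudley rest on infinitely nested words
\begin{equation}\tag{$\ast$}
u_1\bigl(u_2(u_3\cdots)^{k_2}\bigr)^{k_1}.
\end{equation}

Eda \cite[Theorem 3.6]{Eda} proved that direct sums and free products preserve n-slenderness, where the
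domain is the Hawaiian earring group. Corson \cite{Corson} extended this to graph products, and Conner and
Corson \cite[Theorem 3.3]{CC} obtained the same result for completely metrizable domains.

Conner, Herfort, Kent and Pave\v{s}i\'{c} \cite{CHKP} introduced \emph{inverse limit slender} groups
(Definition \ref{def:slender}). Their main theorem is the following.

\medskip
\textbf{Theorem 1.} (Theorem \ref{thm:test} and Theorem \ref{thm:closed})
\emph{For a group $G$ to be inverse limit slender it is necessary and sufficient that each homomorphism
$\hF\to G$ factor through one of the projections $\hF\to F_i$.\\[1mm]
Subgroups and extensions of inverse limit slender groups are inverse limit slender, and so are direct sums
and free products of arbitrary families of such groups.}
\medskip

The difficulty lies in the last two operations. In \cite{CHKP} direct sums are treated by a diagonal
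argument. Free products are referred to a theorem of Slutsky \cite[Theorem 1.5]{Slutsky}, whose proof occupies
a paper of its own and involves a long analysis of cancellation.

The method of \cite{Corson,CC} can also be applied to inverse limits. It is the shortest earlier route that we
know, and the closest to ours. It uses two separate diagonal arguments. The first, for direct sums, forms an
infinite product and compares the supports of its factors and its tails. The second, for the kernel of the map
from the free product to the direct sum, forms a word $(\ast)$ and unwinds it, with each exponent chosen to
dominate all the preceding choices. Closure under extensions then joins the two results.

\subsection{Our contribution}

We replace both diagonal arguments by Lemma \ref{lem:descent}, which concerns an arbitrary function from a
complete metric space to the non-negative integers and involves no algebra. It reduces the continuity of a
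homomorphism $\varphi$ to a single inequality for the word length,
\begin{equation}\tag{$\ast\ast$}
\ell(gy^k)>\ell(y).
\end{equation}
Here $g\ne1$ is given, $k$ depends only on $g$, and $y=\varphi(h)$ with $h$ near the identity. Since the
inequality is strict at each step, no estimate has to be carried through a nested word. Since the meaning of
``near'' may depend on $g$, the lemma also applies to direct sums, where taking powers never increases length.
For direct sums $(\ast\ast)$ holds with $k=1$, and for free products with $k=\ell(g)+2$.

The other ingredients are known. The limit taken in Lemma \ref{lem:descent} is modelled on the construction of
$(\ast)$ in \cite{Higman,Dudley}. Disjoint supports are used as in \cite{Eda,CC}. The passage to the kernel of
the map onto the direct sum, where powers do increase length, is taken from \cite{Corson}. Our proof of
Theorem \ref{thm:test} is that of \cite[Lemma 3.5 and Theorem 3.6]{CHKP}, without the passage to a subsequence.

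Our proof of Theorem 1 does not use Slutsky's theorem. However, Lemma \ref{lem:descent} allows commutators in
place of powers, and this gives a short proof of that theorem as well, which we have not seen elsewhere.

\medskip
\textbf{Theorem 2.} (Slutsky; Theorem \ref{thm:slutsky})
\emph{A discontinuous homomorphism from a completely metrizable group to a discrete free product takes all its
values in one conjugate of one factor.}

\subsection{Outline}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} contains the whole proof of Theorem 1.
Theorem 2 is proved in Section \ref{sec:appl}.

\section{Preliminaries on inverse limits and free products}
\label{sec:prelim}

Let $(H_i,p_i^j)$ be an inverse sequence of groups, with bonding maps $p_i^j\colon H_j\to H_i$ for
$1\le i<j$. Its limit $H=\varprojlim H_i$ is the group of compatible sequences in $\prod H_i$. We write
$p_i\colon H\to H_i$ for the projections and put $N_i=\ker p_i$, so that $N_1\supseteq N_2\supseteq\cdots$.
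The sequence is \emph{Mittag-Leffler} if, for each $i$, the image $p_i^j(H_j)$ is the same for all large $j$.

Put two elements of $H$ at distance $2^{-i}$ if they first differ in coordinate $i$. This metric is complete,
because each coordinate of a Cauchy sequence is eventually constant. It makes $H$ a topological group in which
the $N_i$ form a neighbourhood base at $1$. Target groups $G$ are always discrete. Thus a homomorphism $H\to G$
is continuous exactly when its kernel is a neighbourhood of $1$, that is, when it kills some $N_i$.

\begin{defn}
Let $F_i$ be free on $x_1,\dots,x_i$. For $i<j$, let $F_j\to F_i$ fix these generators and kill the others.
We set $\hF=\varprojlim F_i$, and we also write $x_n$ for the element of $\hF$ whose $i$-th coordinate is $x_n$
for $i\ge n$ and $1$ for $i<n$.
\end{defn}

Now let $G$ be the direct sum (restricted direct product) or the free product of a family of groups
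$G_\lambda$. Let $\pi_\lambda\colon G\to G_\lambda$ be the retraction that kills the other factors. A
\emph{letter} is a non-trivial element of some $G_\lambda$, and $\ell(g)$ is the least number of letters with
product $g$. Clearly $\ell(gy)\ge\ell(y)-\ell(g)$.

In a direct sum, $\ell(g)$ is the number of non-trivial coordinates of $g$. In a free product, call a word in
the letters \emph{reduced} if adjacent letters lie in different factors. By the normal form theorem
\cite[Theorem IV.1.2]{LS}, each $g$ is represented by exactly one reduced word. That word has length $\ell(g)$,
since reducing a word never lengthens it.

\section{Inverse limit slender groups}
\label{sec:main}

We first express slenderness in terms of continuity, and then prove the closure properties.

\begin{defn}[\cite{CHKP}]\label{def:slender}
A group $G$ is \emph{inverse limit slender} if, whenever $(H_i,p_i^j)$ is Mittag-Leffler, each homomorphism
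$\varprojlim H_i\to G$ has the form $\overline\varphi\, p_j$ for some $j$ and some homomorphism
$\overline\varphi\colon H_j\to G$.
\end{defn}

\begin{thm}\label{thm:test}
For any group $G$, these four conditions are equivalent.
\begin{enumerate}
\item $G$ is inverse limit slender.
\item Each homomorphism $\hF\to G$ factors through one of the projections $\hF\to F_i$.
\item Each homomorphism $\hF\to G$ kills all but finitely many $x_n$.
\item If $H$ is the limit of any inverse sequence of groups, then each homomorphism $\varphi\colon H\to G$ is
continuous, i.e., factors through some $H\to p_i(H)$.
\end{enumerate}
\end{thm}

\begin{proof}
The sequence $(F_i)$ has surjective bonding maps, so (1) implies (2). Clearly (2) implies (3).

Suppose that (4) fails for $\varphi$, and choose $u_n\in N_n$ with $\varphi(u_n)\ne1$ for each $n$. Define
$F_i\to H_i$ by $x_n\mapsto p_i(u_n)$ for $n\le i$. Since $p_i(u_n)=1$ for $n>i$, these maps commute with the
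bonding maps, and their limit $\psi\colon\hF\to H$ sends $x_n$ to $u_n$. Then $\varphi\psi$ kills no $x_n$.
So (3) implies (4).

Assume (4), let $(H_i,p_i^j)$ be Mittag-Leffler with limit $H$, and let $S_i$ be the eventual value of
$p_i^j(H_j)$. Taking $j$ large shows that $p_i^{i+1}(S_{i+1})=S_i$. Each element of $S_i$ therefore lifts step
by step to an element of $H$, and so $S_i=p_i(H)$. By (4), a homomorphism $\varphi\colon H\to G$ equals
$\theta p_i$ for some $i$ and some homomorphism $\theta\colon S_i\to G$. If $p_i^j(H_j)=S_i$, then
$\varphi=(\theta p_i^j)p_j$. This proves (1).
\end{proof}

The next lemma is our main tool. No regularity is required of the function $L$.

\begin{lem}[Descent]\label{lem:descent}
Let $X$ be a complete metric space, let $e\in X$, and let $L\colon X\to\{0,1,2,\dots\}$ be any function. Call a
continuous map $f\colon X\to X$ \emph{raising} if $L(f(x))>L(x)$ for all $x$ in some neighbourhood of $e$.
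Then some neighbourhood of $e$ contains no point $f(e)$ with $f$ raising.
\end{lem}

\begin{proof}
Suppose not, and put $U_1=X$. Given a closed neighbourhood $U_n$ of $e$, choose a raising map $f_n$ with
$f_n(e)$ in the interior of $U_n$. Then choose a closed ball $U_{n+1}$ about $e$ so small that
$L\circ f_n>L$ on $U_{n+1}$, and
$$f_n(U_{n+1})\subseteq U_n,\qquad
\diam\,(f_m\circ\dots\circ f_n)(U_{n+1})\le 1/n\quad\text{for all }m\le n.$$
For fixed $m$, the sets $(f_m\circ\dots\circ f_n)(U_{n+1})$ are nested subsets of $U_m$ with diameters tending
to $0$. Hence $z_m=\lim_n(f_m\circ\dots\circ f_n)(e)$ exists and lies in $U_m$. By continuity
$z_m=f_m(z_{m+1})$. Thus $L(z_1)>L(z_2)>\cdots$, which is impossible.
\end{proof}

For free products we also need a standard computation with reduced words.

\begin{lem}\label{lem:power}
In a free product, let $g\ne1$ and $k=\ell(g)+2$. If $y$ is not conjugate to a letter, then
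$\ell(gy^k)>\ell(y)$.
\end{lem}

\begin{proof}
This is clear for $y=1$. Otherwise split the reduced word of $y$ as $wcw^{-1}$ with $w$ as long as possible.
Then $c$ has at least two letters, and its first and last letters are not mutually inverse. So $wc^kw^{-1}$ is
reduced, except that two letters may merge into one letter at each of the $k-1$ junctions between copies of
$c$. Hence $\ell(y^k)\ge\ell(y)+k-1$, and $\ell(gy^k)\ge\ell(y^k)-\ell(g)\ge\ell(y)+1$.
\end{proof}

\begin{thm}\label{thm:closed}
Inverse limit slenderness passes to subgroups, to extensions, and to direct sums and free products of
arbitrary families.
\end{thm}

\begin{proof}
We use condition (4) of Theorem \ref{thm:test}, which evidently passes to subgroups. Let $H=\varprojlim H_i$
and let $\varphi\colon H\to G$ be a homomorphism.

\emph{Extensions.} Suppose that $K\trianglelefteq G$ and $G/K$ satisfy (4). Then $\varphi(N_i)\subseteq K$ for
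some $i$. The group $N_i$ is the inverse limit of the groups $\ker p_i^j$, $j>i$, and its projections have
kernels $N_j$. By (4) for $K$, the map $\varphi$ kills some $N_j$.

Now let $G$ be the direct sum or the free product of groups $G_\lambda$ satisfying (4), so that every
$\pi_\lambda\varphi$ is continuous. Apply Lemma \ref{lem:descent} with $X=H$, $e=1$ and $L=\ell\circ\varphi$.
We claim that whenever $g=\varphi(u)\ne1$, the map $f(h)=uh^k$ is raising for some $k$. Since $f(1)=u$, it
will follow that the neighbourhood given by the lemma lies in $\ker\varphi$, as required. Writing
$y=\varphi(h)$, we must check that $\ell(gy^k)>\ell(y)$ for $h$ near $1$.

\emph{Direct sums.} For $h$ near $1$ we have $\pi_\lambda(y)=1$ at each of the finitely many $\lambda$ with
$\pi_\lambda(g)\ne1$. Then $\ell(gy)=\ell(g)+\ell(y)>\ell(y)$, so $k=1$ works.

\emph{Free products.} The composite $H\to G\to\bigoplus G_\lambda$ is continuous by the preceding case. So for
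$h$ near $1$ we have $\pi_\lambda(y)=1$ for all $\lambda$. Such a $y$ is not conjugate to a letter, and
$k=\ell(g)+2$ works by Lemma \ref{lem:power}.
\end{proof}

This completes the proof of Theorem 1.

\begin{rmk}
The last two cases use only that $H$ is a completely metrizable group and that the maps $\pi_\lambda\varphi$
are continuous. For such $H$, the continuity of a homomorphism into any direct sum or free product can
therefore be checked one factor at a time.
\end{rmk}

\section{Application to automatic continuity}
\label{sec:appl}

For arbitrary factors, the obstacle to Dudley's method is that powers of a conjugate of a letter do not grow
in length (see \cite[Sections 1 and 2]{Slutsky}). But if the image of a homomorphism contains a letter, then
commutators with that letter supply the growth instead.

\begin{thm}[Slutsky {\cite[Theorem 1.5]{Slutsky}}]\label{thm:slutsky}
Let $H$ be a completely metrizable group, $G$ the free product of arbitrary groups $G_\lambda$, and
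$\varphi\colon H\to G$ a homomorphism. Then $\varphi$ is continuous, or $\varphi(H)$ lies in a conjugate of
some $G_\lambda$.
\end{thm}

\begin{proof}
Suppose first that $\varphi(H)$ contains no conjugate of a letter. By Lemma \ref{lem:power}, for each
$u\notin\ker\varphi$ some map $h\mapsto uh^k$ is raising for $L=\ell\circ\varphi$ and $e=1$. So $\varphi$ is
continuous by Lemma \ref{lem:descent}.

Otherwise, after conjugating $\varphi$, there is $t\in H$ such that $\varphi(t)$ is a letter, say in
$G_\lambda$. Let $d(y)$ count the letters outside $G_\lambda$ in the reduced word of $y$. Reducing a word never
increases this count, so $d$ is subadditive. It is also invariant under inversion and vanishes exactly on
$G_\lambda$, so it is unchanged by multiplication by elements of $G_\lambda$. Moreover,
\begin{equation}\label{eq:double}
d(yay^{-1})=2d(y)\qquad\text{for all $y\in G$ and all letters $a\in G_\lambda$.}
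\end{equation}
Indeed, write $y=wb$, where $b\in G_\lambda$ and the reduced word $w$ does not end in a letter of $G_\lambda$.
Then $bab^{-1}$ is a single letter and $w(bab^{-1})w^{-1}$ is reduced.

Put $L=d\circ\varphi$. The continuous map $\gamma(h)=hth^{-1}t^{-1}$ fixes $1$, and it doubles $L$ by
\eqref{eq:double}. Given $u$ with $L(u)>0$, choose $k$ with $2^k\ge L(u)+2$ and let $f(h)=u\,\gamma^k(h)$,
where $\gamma^k$ is the $k$-th iterate. If $L(h)=0$, then $L(f(h))=L(u)>0$. If $L(h)\ge1$, then
$$L(f(h))\ge 2^kL(h)-L(u)>L(h).$$
So $f$ is raising and $f(1)=u$. By Lemma \ref{lem:descent}, $L$ vanishes near $1$, that is, the subgroup
$A=\varphi^{-1}(G_\lambda)$ is open.

If $A=H$, then $\varphi(H)\subseteq G_\lambda$. Otherwise take $h\notin A$. By \eqref{eq:double}, conjugation by
$\varphi(h)$ moves every letter of $G_\lambda$ out of $G_\lambda$. Hence $\varphi$ kills the open subgroup
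$A\cap h^{-1}Ah$ and is continuous.
\end{proof}

\end{document}
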